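\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{\large\bf Gap probabilities and the exact spacing distribution\\ in the circular Jacobi ensembles for every $\beta>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The probability that an arc adjoining the spectrum singularity of the circular Jacobi ensemble contains exactly $k$ eigenvalues is evaluated for every $\beta>0$, for finite $N$ and in the thermodynamic limit. The scaled result is an everywhere convergent series with explicit coefficients, indexed by an integer and a pair of partitions. At resonant parameter values its terms are regularised in a prescribed way. A special case is the exact bulk spacing p.d.f.\ for general $\beta$. For $\beta=2$ the series is the expansion of a Painlev\'e-V tau function. We prove that for every irrational $\beta$ the bulk spacing p.d.f.\ and gap probability satisfy no algebraic differential equation, so that an evaluation in terms of Painlev\'e transcendents is then impossible.
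\end{abstract}

\section{Introduction}

The subject of this work is the circular Jacobi ensemble with an arbitrary Dyson index $\beta>0$. Its eigenvalues $e^{i\phi_j}$, $0<\phi_j<2\pi$, have a p.d.f.\ proportional to
\begin{equation}
 \prod_{j=1}^N|1-e^{i\phi_j}|^{2a}\prod_{1\le j<l\le N}|e^{i\phi_l}-e^{i\phi_j}|^{\beta},\qquad a>-\tfrac12 ,
\label{pdf}
\end{equation}
and it has a matrix model for every $\beta$ \cite{BNR}. Throughout we write
\[
 \theta=\beta/2 .
\]
The substitution $\lambda=\cot(\phi/2)$ turns (\ref{pdf}) into the Cauchy ensemble with weight $(1+\lambda^2)^{-\theta(N-1)-1-a}$. The case $a=0$ is the circular $\beta$-ensemble, and $a=\theta$ is that ensemble seen from one of its eigenvalues.

We shall calculate the probability that the arc $(0,x)$ contains exactly $k$ eigenvalues, and its limit when $x=2\pi s/N$ and $N\to\infty$. For $a=0$ we denote this limit by $E_\beta(k;s)$. We shall also calculate $p_\beta(k;s)$, the limiting p.d.f.\ for the distance between two eigenvalues of the circular $\beta$-ensemble which have $k$ others between them. Thus
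\begin{equation}
 p_\beta(0;s)=\frac{d^2}{ds^2}E_\beta(0;s)
\label{pE}
\end{equation}
is the bulk spacing p.d.f., the function which the Wigner surmise approximates.

For $\beta=1,2,4$ the bulk quantities are given by Fredholm determinants, following Gaudin \cite{G}, and by Painlev\'e-V transcendents, following Jimbo, Miwa, M\^ori and Sato \cite{JMMS}; see \cite{F10}. For $\beta=2$ and general $a$, Witte and Forrester \cite{WF} expressed the gap probability through Painlev\'e-VI for finite $N$ and through Painlev\'e-V in the limit. Gamayun, Iorgov and Lisovyy \cite{GIL} later wrote such tau functions, $E_2(0;s)$ among them, as explicit sums over pairs of partitions.

For general $\beta$ there is no determinant. The limiting point processes have been constructed by stochastic differential equations and random operators \cite{KS,VV,LV}, and their correlation functions are expectations in these models \cite{QV,AN}. For even $\beta$ the correlation functions are generalised hypergeometric functions \cite{F92}. Recent results valid for all $\beta$ include the first correction to the short distance behaviour of the correlations \cite{Fang}, and the analyticity of the two-point function in $\beta$ \cite{LQVV}. To our knowledge no explicit formula for $p_\beta(0;s)$ with $\beta$ general has been given. It has also been unclear how far the Painlev\'e theory can extend, since at the soft edge it is known to reach $\beta=6$ \cite{R,GIKM}.

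We obtain two results. The first is the evaluation of all the above probabilities (Propositions \ref{finite}--\ref{spacing}). For the spacing p.d.f.\ it reads
\begin{multline}
 p_\beta(k;s)=\frac{\Gamma(1+\theta)^3\,e^{-i\pi\beta s}}{\Gamma(1+2\theta)\Gamma(1+3\theta)}
 \sum_{n\ge k}T_{k,n}C_n\,(\pi\beta s)^{n+\theta(n+1)(n+2)}\\
 \times\sum_{L\ge0}(-i\pi\beta s)^{L}\sum_{|\lambda|+|\mu|=L}Z^{(n)}_{\lambda\mu}.
\label{main}
\end{multline}
Here $T_{k,n}$ is a finite trigonometric sum, $C_n$ is a product of gamma functions, and $Z^{(n)}_{\lambda\mu}$ is a ratio of products of linear functions of $\beta$. The series converges for all $s>0$. It holds as written for all irrational $\beta$ outside a set of Liouville numbers, and for every other $\beta>0$ after a termwise regularisation.

The second result (Proposition \ref{noade}) is that for \emph{every} irrational $\beta$ neither $p_\beta(0;s)$ nor $E_\beta(0;s)$ satisfies an algebraic differential equation, of any order or degree.

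Our method starts from the linear differential equation for Selberg correlation integrals. Its connection problem for real intervals was studied by Mimachi \cite{Mi} and by Forrester and Rains \cite{FR}, and goes back to Dotsenko and Fateev \cite{DF}. We solve the connection problem for arcs of the circle, and then control the solution as the order $N+1$ of the equation tends to infinity. The second result comes from the arithmetic of the coefficients in (\ref{main}), by a criterion of Hurwitz \cite{H}.

Section 2 collects the integrals and the facts about Jack polynomials that we need. The differential equation is set up in Section 3, and the finite ensemble is solved in Section 4. In Section 5 we take the thermodynamic limit and obtain (\ref{main}). Section 6 contains the proof that there is no differential equation for irrational $\beta$.

\section{The Circular Jacobi Ensemble and Jack Polynomials}

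Gap probabilities and spacings can be treated together if we place a charge at each end of the arc.

\begin{definition}
For $\re u,\re v>-1$, $\re\theta>0$ and $0\le k\le N$ let
\begin{equation}
 I_N(k;x)=\int\prod_{j=1}^N\Big|2\sin\frac{\phi_j}2\Big|^{u}\Big|2\sin\frac{\phi_j-x}2\Big|^{v}
 \prod_{j<l}\Big|2\sin\frac{\phi_l-\phi_j}2\Big|^{\beta}\ \prod_{j=1}^N\frac{d\phi_j}{2\pi},
\label{I}
\end{equation}
the domain being $0<\phi_1<\dots<\phi_k<x<\phi_{k+1}<\dots<\phi_N<2\pi$. For $n\ge0$ put
\begin{equation}
 \gamma_n=\tfrac12(u+v)+n\theta,\qquad \sigma_n=n(u+v+1)+\theta n(n-1).
\end{equation}
\end{definition}

At $x=0$, $k=0$ and $u+v=2\gamma$, (\ref{I}) is the Morris integral
\begin{equation}
 M_N(\gamma)=\prod_{j=0}^{N-1}\frac{\Gamma(1+2\gamma+j\theta)\,\Gamma((j+1)\theta)}{\Gamma(1+\gamma+j\theta)^2\,\Gamma(\theta)} .
\label{morris}
\end{equation}
For $\re(u+v)>-1$ we define
\begin{equation}
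 \cE_N(k;x)=I_N(k;x)/M_N(\gamma_0).
\end{equation}
When $u=2a$ and $v=0$ this is the probability that $(0,x)$ contains exactly $k$ eigenvalues of (\ref{pdf}). The choice $u=v=\beta$ will give the spacings.

The Selberg integral of $\prod_i y_i^u(1-y_i)^v\prod_{i<j}|y_i-y_j|^\beta$ over $0<y_1<\dots<y_n<1$ is
\begin{equation}
 S_n=\prod_{j=0}^{n-1}\frac{\Gamma(1+u+j\theta)\,\Gamma(1+v+j\theta)\,\Gamma((j+1)\theta)}{\Gamma(2+u+v+(n+j-1)\theta)\,\Gamma(\theta)} .
\label{selberg}
\end{equation}
Both evaluations can be found in \cite[Ch.~4]{F10}. We denote the normalised average for this weight by $\langle\,\cdot\,\rangle_{n;u,v}$.

A partition $\lambda$ is identified with its set of boxes $(i,j)$, $1\le j\le\lambda_i$, and $\lambda'$ is its conjugate. For any box put $a_\lambda=\lambda_i-j$ and $l_\lambda=\lambda'_j-i$, and let
\begin{equation}
 [y]_\lambda=\prod_{(i,j)\in\lambda}\big(y+j-1-\theta(i-1)\big),\quad
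 h_\lambda=\prod_{(i,j)\in\lambda}(a_\lambda+\theta l_\lambda+\theta),\quad
 h'_\lambda=\prod_{(i,j)\in\lambda}(a_\lambda+\theta l_\lambda+1).
\end{equation}
Let $P_\lambda$ be the monic Jack symmetric function with parameter $1/\theta$. We write $P_\lambda\{\xi\}$ for its value when the $r$-th power sum is replaced by $\xi_r$ for all $r$, and $P_\lambda\{m\}$ when every $\xi_r$ equals $m$. Then \cite[VI.10]{Mac}
\begin{equation}
 \exp\Big(\theta\sum_{r\ge1}\frac{t^r}{r}\xi_r\xi'_r\Big)=\sum_\lambda t^{|\lambda|}\frac{h_\lambda}{h'_\lambda}P_\lambda\{\xi\}P_\lambda\{\xi'\},
\label{cauchy}
\end{equation}
\begin{equation}
 P_\lambda\{m\}=\frac{[m\theta]_\lambda}{h_\lambda},\qquad
 \sum_{|\lambda|=L}\frac{P_\lambda\{\xi\}}{h'_\lambda}=\frac{\xi_1^L}{L!}.
\label{special}
\end{equation}
Kadell's integral \cite{K} states that
\begin{equation}
 \langle P_\lambda\rangle_{m;u,v}=P_\lambda\{m\}\,\frac{[u+1+\theta(m-1)]_\lambda}{[u+v+2+2\theta(m-1)]_\lambda}.
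\label{kadell}
\end{equation}
By (\ref{selberg}) and (\ref{kadell}) the average of a symmetric Laurent polynomial is a rational function of $u,v,\theta$. This rational function will serve as the definition of the average when the integral diverges.

\section{The Differential Equation}

Consider
\begin{equation}
 \Phi=\prod_{j=1}^N z_j^u(z_j-t)^v(1-z_j)^w\prod_{j<l}(z_j-z_l)^\beta .
\end{equation}
Under the substitution
\begin{equation}
 z_j=1-e^{i\phi_j},\qquad t=1-e^{ix},\qquad w=-\gamma_0-\theta(N-1)-1,
\label{subst}
\end{equation}
the function $e^{iNvx/2}I_N(k;x)$ becomes a constant multiple of an integral of $\Phi\,dz$.

Other integrals of $\Phi$ are better adapted to small $t$. Leave $w$ free for the moment, let $m=N-n$, and put $z_i=ty_i$ for $i\le n$ and $z_{n+j}=1/\eta_j$ for $j\le m$. Up to a constant, $\Phi\,dz$ is then $t^{\sigma_n}$ times two Selberg weights times the function averaged in the next definition.

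\begin{definition}
With $w'=-u-v-w-\beta(N-1)-2$ and $0\le n\le N$, define the formal power series
\begin{equation}
 F_n(t)=\Big\langle\Big\langle\prod_{i=1}^n(1-ty_i)^w\prod_{j=1}^m(1-t\eta_j)^v\prod_{i,j}(1-ty_i\eta_j)^\beta\Big\rangle_{m;w',w}\Big\rangle_{n;u,v}=1+O(t).
\label{F}
\end{equation}
The averages, over $\eta$ and $y$ respectively, are taken coefficient by coefficient.
\end{definition}

\begin{proposition}\label{ode}
There is a linear differential operator $\cL$ in $t$ of order $N+1$, with leading coefficient $(t(1-t))^{N+1}$ and with all coefficients polynomial in $t,u,v,w,\theta$, which annihilates each $t^{\sigma_n}F_n(t)$. Under (\ref{subst}) it also annihilates each $e^{iNvx/2}I_N(k;x)$.
\end{proposition}
Proof - This is the recurrence used in \cite{FR}. We derive it so as to cover both kinds of integral. Let $e_p$ be the $p$-th elementary symmetric function of $z_1-t,\dots,z_N-t$, and let $e_p^{(j)}$ be the same with $z_j-t$ omitted. For $0\le p\le N$ we claim that
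\begin{equation}
 t(1-t)\,\partial_t(e_p\Phi)+\sum_{j}\partial_{z_j}\big(z_j(1-z_j)e^{(j)}_p\Phi\big)
 =\Big(b_pe_{p+1}+\sum_{q\le p}b_{pq}(t)e_q\Big)\Phi ,
\label{ibp}
\end{equation}
where $b_p=-(p+1)(u+v+w+2+\theta(2N-p-2))$, the $b_{pq}$ are polynomials in $t$ and the parameters, and $e_{N+1}=0$.

Divide the left-hand side by $\Phi$. The poles at $z_j=t$ cancel between the two terms, and those at $z_j=z_l$ cancel by symmetry. What remains is a symmetric polynomial of degree at most one in each $z_j$ and of total degree at most $p+1$. It is therefore a combination of $e_0,\dots,e_{p+1}$, and its top degree part gives $b_p$.

Let $K_p=\int e_p\Phi\,dz$, for any integration which annihilates the total derivatives in (\ref{ibp}) and commutes with $\partial_t$. By induction $b_0\cdots b_{p-1}K_p$ is obtained from $K_0$ by an operator of order $p$ with polynomial coefficients and leading coefficient $(t(1-t))^p$. The equation with $p=N$ is then $\cL K_0=0$.

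For the domain in (\ref{I}) the two conditions hold when $\re v>0$, because the integrands vanish on the boundary. The equation extends to $\re v>-1$ by analytic continuation, first in the sense of distributions in $x$ and hence classically.

For (\ref{F}) we expand (\ref{ibp}) in powers of $t$ at fixed $y,\eta$. Take $\re v>0$, so that the $y$ integrations have no boundary terms. This also disposes of the difference between $\partial_t$ at fixed $z$ and at fixed $y$. At each order the total derivative in $\eta$ is the Selberg weight times a symmetric Laurent polynomial. Its average vanishes when the two exponents of that weight are large, and so vanishes identically by rationality. Finally, the restriction on $v$ is removed by rationality of the coefficients of $F_n$.
$\square$

\medskip
From now on $w$ has the value (\ref{subst}), so that $w'=w$. Applying (\ref{cauchy})--(\ref{kadell}) to the $\eta$ average in (\ref{F}) gives
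\begin{equation}
 F_n(t)=\Big\langle\prod_{i=1}^n(1-ty_i)^w\sum_\lambda t^{|\lambda|}\frac{[-\gamma_n]_\lambda}{[-2\gamma_n]_\lambda}\frac{h_\lambda}{h'_\lambda}P_\lambda\{N-n\}P_\lambda\{\xi\}\Big\rangle_{n;u,v},
 \qquad \xi_r=-\frac v\theta-2\sum_{i=1}^ny_i^r .
\label{Fjack}
\end{equation}
Let $\Omega$ be the set of complex $(u,v,\theta)$ with $\re u,\re v>-1$ and $\re\theta>0$ for which no two of $\sigma_0,\dots,\sigma_N$ differ by an integer. It is the complement of a locally finite family of complex hyperplanes in a convex domain, and so is connected.

\begin{proposition}\label{frob}
On $\Omega$ the series $F_n(t)$ converge for $|t|<1$. For $0<x<\pi/3$ and $t=1-e^{ix}$,
\begin{equation}
 I_N(k;x)=e^{-iNvx/2}\sum_{n=0}^Nc_{k,n}\,(it)^{\sigma_n}F_n(t),
\label{conn}
\end{equation}
where the powers take their principal values and the $c_{k,n}$ are holomorphic on $\Omega$.
\end{proposition}
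Proof - For generic parameters the $t^{\sigma_n}F_n$ are $N+1$ formal solutions with distinct exponents. Express $\cL$ through their Wronskian with respect to $t\,d/dt$. This shows that $t=0$ is a regular singular point with exponents $\sigma_0,\dots,\sigma_N$, and the same then holds for all parameters because $\cL$ is polynomial in them. By the theory of Frobenius the series converge up to the next singular point $t=1$, and form a basis of solutions which is holomorphic on $\Omega$. Since $I_N(k;x)$ is holomorphic in the parameters, so are its coordinates in this basis.
$\square$

\section{The Finite Ensemble}

It remains to find the constants $c_{k,n}$. Put $\mathsf s_n=\prod_{j=1}^n\sin\pi j\theta$. For $l+k+r=n$ the ratio $\mathsf s_n/(\mathsf s_l\mathsf s_k\mathsf s_r)$ is a Gaussian multinomial coefficient. It is a Laurent polynomial in $e^{i\pi\theta}$, and for real $\theta$ it is bounded in modulus by the ordinary multinomial coefficient.

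\begin{definition}
For $0\le k\le n$ let
\begin{align}
 T_{k,n}&=(-1)^{n-k}\sum_{l+r=n-k}\frac{\mathsf s_n}{\mathsf s_l\mathsf s_k\mathsf s_r}\,
 \frac{\prod_{j=1}^l\sin\pi(v+(n-j)\theta)\ \prod_{j=1}^r\sin\pi(u+(n-j)\theta)}{\prod_{j=k}^{n-1}\sin\pi(u+v+(n+j-1)\theta)},
\label{T}\\
 C_n&=\frac1{\prod_{j=0}^{2n-1}\Gamma(1+u+v+j\theta)}\prod_{j=0}^{n-1}
 \frac{\Gamma(1+u+j\theta)\,\Gamma(1+v+j\theta)\,\Gamma((j+1)\theta)\,\Gamma(1+\gamma_j)^2}{2\pi\,\Gamma(2+u+v+(n+j-1)\theta)} .
\label{C}
\end{align}
\end{definition}

\begin{proposition}\label{finite}
For $(u,v,\theta)\in\Omega$ with $\re(u+v)>-1$, and for $0<x<\pi/3$ and $t=1-e^{ix}$,
\begin{equation}
 \cE_N(k;x)=e^{-iNvx/2}\sum_{n=k}^NT_{k,n}C_nG_{N,n}\,(it)^{\sigma_n}F_n(t),\qquad
 G_{N,n}=\prod_{j=0}^{n-1}\frac{\Gamma(1+u+v+(N+j)\theta)}{\Gamma((N-j)\theta)} .
\label{EN}
\end{equation}
\end{proposition}
The remaining $x$ are reached by analytic continuation, and the remaining parameters by continuity.

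\medskip\noindent
Proof - We fix $n$ and move to parameters for which the $n$-th term of (\ref{conn}) is the dominant one. Take real $(u,v,\theta)\in\Omega$ with
\begin{equation}
 0<\beta<1/N,\qquad -1<u,v<0,\qquad -1-n\beta<u+v<-1-(n-1)\beta .
\label{window}
\end{equation}
These form a non-empty open subset of $\mathbb R^3$. Since $\sigma_{j+1}-\sigma_j=u+v+1+j\beta$, the exponent $\sigma_n$ is strictly the smallest. As $it\sim x$, it follows that $c_{k,n}=\lim_{x\to0}x^{-\sigma_n}I_N(k;x)$.

Represent the angles in $(-\pi,\pi)$, and write the $n$ angles of least modulus as $xy_1,\dots,xy_n$. After division by $x^{\sigma_n}$, the integrand with its Jacobian is at most a constant times
\[
 \prod_{i\le n}|y_i|^u|1-y_i|^v(1+|y_i|)^{(n-1)\beta}\ \prod_{j>n}|\phi_j|^{u+n\beta}|\phi_j-x|^v .
\]
By (\ref{window}) the first product is integrable on $\mathbb R^n$, and the second converges in $L^1$ as $x\to0$. We may therefore take the limit under the integral. It factorises, giving $c_{k,n}=0$ for $n<k$ and otherwise
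\begin{equation}
 c_{k,n}=(2\pi)^{-n}M_{N-n}(\gamma_n)\sum_{l+r=n-k}D(l,k,r).
\label{ckn}
\end{equation}
Here $D(l,k,r)$ is the integral of $\prod|y_i|^u|1-y_i|^v\prod|y_i-y_j|^\beta$ over ordered configurations with $l$ points in $(-\infty,0)$, $k$ points in $(0,1)$ and $r$ points in $(1,\infty)$. In particular $D(0,n,0)=S_n$.

These integrals are related by the contour argument of \cite{DF}. Fix $n-1$ points with occupation numbers $l,k,r$. As a function of the last point, continue the integrand from the far left of the real line through the lower half plane. By (\ref{window}) its integral along the real line vanishes. The phase is multiplied by $e^{i\pi\beta}$ at each fixed point, by $e^{i\pi u}$ at $0$ and by $e^{i\pi v}$ at $1$. Integrating over the fixed points and summing the geometric progressions of phases, we find
\[
 A\,e^{i\pi\theta l}+B\,e^{i\pi(u+2\theta l+\theta k)}+A'e^{i\pi(u+v+2\theta(l+k)+\theta r)}=0,
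\]
where
\begin{gather*}
 A=D(l+1,k,r)\sin\pi(l+1)\theta,\qquad B=D(l,k+1,r)\sin\pi(k+1)\theta,\\
 A'=D(l,k,r+1)\sin\pi(r+1)\theta .
\end{gather*}
These three numbers are real and $l+k+r=n-1$, so
\[
 A=-\frac{\sin\pi(v+(n-l-1)\theta)}{\sin\pi(u+v+(n+k-1)\theta)}\,B,\qquad
 A'=-\frac{\sin\pi(u+(n-r-1)\theta)}{\sin\pi(u+v+(n+k-1)\theta)}\,B .
\]
Moving points out of $(0,1)$ one at a time shows that the sum in (\ref{ckn}) is $T_{k,n}S_n$. The resulting formula for $c_{k,n}$ extends from (\ref{window}) to $\Omega$ by Proposition \ref{frob}. Lastly (\ref{morris}) gives
\begin{equation}
 \frac{M_{N-n}(\gamma_n)}{M_N(\gamma_0)}=G_{N,n}\,\Gamma(\theta)^n\,\frac{\prod_{j=0}^{n-1}\Gamma(1+\gamma_j)^2}{\prod_{j=0}^{2n-1}\Gamma(1+u+v+j\theta)},
\label{ratio}
\end{equation}
which together with (\ref{selberg}) yields (\ref{EN}).
$\square$

\subsection{Reduction to Sums over Partitions}

The Selberg average left in (\ref{Fjack}) can be carried out. For two partitions put
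\begin{equation}
 H_{\lambda\mu}(d)=\prod_{(i,j)\in\lambda}(d+a_\lambda+\theta l_\mu+1)(d+a_\lambda+\theta l_\mu+\theta).
\end{equation}

\begin{definition}
Let
\begin{equation}
 d=\theta-1-2\gamma_n,\qquad m_1=d+n\theta,\quad m_2=-v-n\theta,\quad m_3=-\gamma_n,\quad m_4=(N-n)\theta .
\label{masses}
\end{equation}
If $\mu$ has at most $n$ rows define
\begin{equation}
 Z^{(n)}_{\lambda\mu}=\frac{\prod_{f=1}^3[m_f]_\lambda\,[m_f-d]_\mu}{h_\lambda h'_\lambda\,h_\mu h'_\mu\,H_{\lambda\mu}(d)\,H_{\mu\lambda}(-d)},
\label{Z}
\end{equation}
and otherwise put $Z^{(n)}_{\lambda\mu}=0$.
\end{definition}

\begin{proposition}\label{agt}
With coefficients regarded as rational functions of $u,v,\theta$,
\begin{equation}
 F_n(t)=\sum_{\lambda,\mu}[m_4]_\lambda\,[m_4-d]_\mu\,Z^{(n)}_{\lambda\mu}\,t^{|\lambda|+|\mu|}.
\label{Fnek}
\end{equation}
\end{proposition}
Proof - We combine two known descriptions of the four-point Virasoro conformal block $\mathcal F(t)=1+O(t)$ of central charge $1-6(1-\theta)^2/\theta$. Write $\Delta(y)=(y^2-(1-\theta)^2)/4\theta$.

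The first description is the formula conjectured in \cite{AGT} and proved in \cite{AFLT}; see also \cite{Ne}. For generic $\theta,d$ and arbitrary $m_1,\dots,m_4$, put $v=d-m_1-m_2$ and $w=d-m_3-m_4$. Then, as formal series,
\begin{equation}
 \sum_{\lambda,\mu}\frac{\prod_{f=1}^4[m_f]_\lambda[m_f-d]_\mu}{h_\lambda h'_\lambda h_\mu h'_\mu H_{\lambda\mu}(d)H_{\mu\lambda}(-d)}\,t^{|\lambda|+|\mu|}=(1-t)^{-vw/\beta}\mathcal F(t).
\label{AGT}
\end{equation}
The intermediate dimension of $\mathcal F$ is $\Delta(d)$, and its dimensions at $0,t,1,\infty$ are
\[
 \Delta(m_1-m_2),\quad\Delta(v+1-\theta),\quad\Delta(w+1-\theta),\quad\Delta(m_3-m_4).
\]

The second description is the free field representation \cite{DF}, in the double Selberg form of \cite{IO,MMS}. It states that $(1-t)^{vw/\beta}F_n(t)$ is the block whose external dimensions are $\Delta(y+1-\theta)$ for $y=u,v,w,w'$, and whose intermediate dimension is $\Delta(2\gamma_n+1-\theta)$. (The two averages in (\ref{F}) are screened vertex operators. They satisfy the Virasoro Ward identities because total derivatives drop out, as in Proposition \ref{ode}. For generic parameters the intermediate module is irreducible, and these identities determine the series.)

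With the values (\ref{masses}), the numbers $v,w$ in (\ref{AGT}) agree with ours, while $m_2-m_1=u+1-\theta$ and $m_3-m_4=w'+1-\theta$. The two blocks therefore coincide. The restriction on $\mu$ comes from the factor $[m_1-d]_\mu=[n\theta]_\mu$.
$\square$

\medskip
Remark - Conformal blocks enter only here, to provide the product form (\ref{Z}). The estimates of Section 5 and the arithmetic of Section 6 are based on (\ref{Fjack}).

\section{The Thermodynamic Limit}

In this section $\beta>0$ and $u>-1$ are real and fixed, and $v$ lies in the half plane
\[
 \mathcal H=\{v:\ \re v>-1,\ \re(u+v)>-1\}.
\]
The denominators in (\ref{Fjack}), (\ref{T}) and (\ref{Z}) can vanish only if $u+v+j\theta\in\Z$ for some integer $j\ge-1$. We call $v$ \emph{non-resonant} if there is a $c\in(0,1)$ such that
\begin{equation}
 \operatorname{dist}(u+v+j\theta,\Z)\ge c^{\,j+2}\qquad\text{for all } j\ge-1 .
\label{dioph}
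\end{equation}
This holds for every non-real $v$, and by the Borel--Cantelli lemma for almost every real $v$. A \emph{non-resonant set} is a compact subset of $\mathcal H$ on which (\ref{dioph}) holds with a single $c$. Below, $C$ denotes constants which do not depend on $N$, $n$, the partitions, or the point $v$ of such a set.

\begin{lemma}\label{bound}
Let $v$ range over a non-resonant set and let $R>0$. For all large $N$ and all $0\le n\le N$, the series $F_n(t)$ converges for $|t|\le R/N$ and satisfies $|F_n(t)|\le e^{C(n+1)^2}$ there.
\end{lemma}
Proof - Choose an integer $B$ with $n+1+|\gamma_n|\le B\le C(n+1)$. We first show that for $|\lambda|=L$
\begin{equation}
 \big|[-\gamma_n]_\lambda/[-2\gamma_n]_\lambda\big|\le e^{C(B^2+L)} .
\label{ratiobound}
\end{equation}
The box $(i,j)$ contributes at most $1+B/|\delta_{ij}|$, where $\delta_{ij}=j-1-(u+v+(2n+i-1)\theta)$. Along a row the $\delta_{ij}$ increase in steps of one. Their smallest modulus is at least $c^{2n+i+1}$, and their $(l+1)$-th smallest is at least $l/2$. Row $i$ therefore contributes at most
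\[
 \big(1+Bc^{-2n-i-1}\big)\binom{2B+\lambda_i}{\lambda_i}\le e^{C(B+i)}\,2^{\lambda_i}.
\]
We use this for $i\le i_0=C(B+\sqrt L)$. If this last constant is large enough, then for $i>i_0$ we have $\lambda_i\le L/i\le\sqrt L$ and $|\delta_{ij}|\ge\theta(i-1)-\sqrt L-2B\ge B$. Such a row contributes at most $2^{\lambda_i}$. Multiplying over the rows gives (\ref{ratiobound}).

Next, suppose that $|\xi_r|\le K$ for all $r$. By (\ref{cauchy}), with $(y)_L$ the rising factorial,
\[
 \sum_{|\lambda|=L}\frac{h_\lambda}{h'_\lambda}|P_\lambda\{\xi\}|^2\le\frac{(\theta K^2)_L}{L!}\le\min\Big(2^{\theta K^2+L},\ \big(e+e\theta K^2/L\big)^L\Big).
\]
Apply the Cauchy--Schwarz inequality to the sum in (\ref{Fjack}). Use the first of these bounds for $P_\lambda\{\xi\}$, with $K=CB$, and the second for $P_\lambda\{N-n\}$, with $K=N$. For $|t|\le R/N$ the terms with $|\lambda|=L\ge1$ then have total modulus at most
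\[
 e^{CB^2}\big(CR^2(L^{-1}+N^{-2})\big)^{L/2}.
\]
For large $N$ the sum of this over $L$ is at most $e^{CB^2}$.

The product $\prod(1-ty_i)^w$ is at most $e^{Cn}$ in modulus, because $|w|\le CN$. Finally, by (\ref{selberg}), the complex measure defining $\langle\,\cdot\,\rangle_{n;u,v}$ has total variation at most $C^n$.
$\square$

\begin{proposition}\label{limit}
For all $\beta>0$, $u>-1$ and $v\in\mathcal H$ the limit $\cE(k;s)=\lim_{N\to\infty}\cE_N(k;2\pi s/N)$ exists, uniformly for bounded $s>0$, and is holomorphic in $v$.

(a) If $v$ is non-resonant then
\begin{equation}
 \cE(k;s)=\sum_{n\ge k}\ \sum_{L\ge0}\ e^{-i\pi vs}\,T_{k,n}C_n\,(\pi\beta s)^{\sigma_n}(-i\pi\beta s)^L\sum_{|\lambda|+|\mu|=L}Z^{(n)}_{\lambda\mu}.
\label{E}
\end{equation}

(b) For any real $v\in\mathcal H$ and almost every small $\rho>0$, (\ref{E}) holds when each term $(n,L)$, as a function of $v$, is replaced by its mean over the circle of radius $\rho$ about $v$.

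(c) If $\beta$ is rational, (\ref{E}) holds for any real $v\in\mathcal H$ when each term is evaluated at $v+\epsilon$ and replaced by the constant term of its Laurent expansion in $\epsilon$.

In each case the double series over $(n,L)$ converges absolutely and locally uniformly on the Riemann surface of $\log s$.
\end{proposition}
Proof - Let $v$ range over a non-resonant set. By (\ref{Fjack}) the coefficients of $F_n(X/N\theta)$ converge as $N\to\infty$. By Lemma \ref{bound} the functions themselves converge, uniformly in $v$ and locally uniformly in $X$, to an entire function $Z_n(X)$ which is bounded by $e^{C(n+1)^2}$ on any fixed disc. From (\ref{Fjack}) and (\ref{Fnek}),
\begin{equation}
 Z_n(X)=\Big\langle e^{X\sum y_i}\sum_\lambda\frac{[-\gamma_n]_\lambda}{[-2\gamma_n]_\lambda}\frac{P_\lambda\{\xi\}}{h'_\lambda}X^{|\lambda|}\Big\rangle_{n;u,v}
 =\sum_{L\ge0}X^L\sum_{|\lambda|+|\mu|=L}Z^{(n)}_{\lambda\mu}.
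\label{Zn}
\end{equation}
For $x=2\pi s/N$ we have $N\theta t\to-i\pi\beta s$, and $G_{N,n}\sim(N\theta)^{\sigma_n}$. So the $n$-th term of (\ref{EN}) tends to the $n$-th term of (\ref{E}).

To dominate the sum over $n$ we use three estimates.
\begin{itemize}
\item For $y>0$ and $\re\alpha>0$ one has $|\Gamma(y+\alpha)/\Gamma(y)|\le(y+\re\alpha)^{\re\alpha}$. Hence $|G_{N,n}(it)^{\sigma_n}|\le e^{Cn^2}$ for all $n\le N$ and bounded $s$.
\item From (\ref{dioph}) and the bound on the Gaussian multinomial coefficients, $|T_{k,n}|\le e^{Cn^2}$ for all $k\le n$.
\item Stirling's formula gives $\log|C_n|=(\frac52-\frac32-2)\theta n^2\log n+O(n^2)$. The three contributions come from the numerator in (\ref{C}) and from its two denominators.
\end{itemize}
The $n$-th term of (\ref{EN}) is thus at most $\exp(-\theta n^2\log n+Cn^2)$ for $n\ge1$, uniformly in large $N$. The same bounds, with Cauchy's estimate for the coefficients of $Z_n$, show that (\ref{E}) converges absolutely. This convergence is uniform on non-resonant sets and for bounded $|s|$ and $|\arg s|$.

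For non-real $v$ we have $(u,v,\theta)\in\Omega$ for every $N$. So (\ref{EN}) applies, and (\ref{E}) follows by dominated convergence.

Now let $v$ be real. For almost every small $\rho$ both $v+\rho$ and $v-\rho$ are non-resonant. The whole circle of radius $\rho$ about $v$ is then a non-resonant set, because its distance from any real point is attained at $v\pm\rho$. The functions $\cE_N$ are holomorphic on $\mathcal H$, and they converge uniformly on the non-real part of this circle. By continuity and the maximum principle they converge uniformly on the closed disc. This proves that the limit exists and is holomorphic on $\mathcal H$, and the mean value property gives (b).

If $v$ is real and non-resonant, the segment from $v$ to $v+i$ is a non-resonant set, and (a) follows by continuity along it. If $\beta$ is rational then $\Z+\theta\Z$ is discrete. For small $\rho$ no term has a pole in the disc except possibly at its centre, and (b) becomes (c).
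$\square$

\medskip
With $u=2a$ and $v=0$, Proposition \ref{limit} evaluates the scaled probabilities of the circular Jacobi and Cauchy ensembles for all $\beta>0$, $a>-\frac12$ and $k\ge0$.

\subsection{The Spacing p.d.f.}

\begin{proposition}\label{spacing}
For every $\beta>0$,
\begin{equation}
 p_\beta(k;s)=\frac{\Gamma(1+\theta)^3}{\Gamma(1+2\theta)\Gamma(1+3\theta)}\,(\pi\beta s)^\beta\,\cE(k;s)\Big|_{u=v=\beta}.
\label{p}
\end{equation}
In particular, suppose that $\operatorname{dist}(j\theta,\Z)\ge c^{\,j}$ for some $c>0$ and all $j\ge1$. Then (\ref{main}) holds, with $u=v=\beta$ in (\ref{T}) and (\ref{C}), and with
\begin{equation}
 Z^{(n)}_{\lambda\mu}=\frac{[-(n+2)\theta]_\lambda^2\,[-1-(n+3)\theta]_\lambda\ [1+(n+1)\theta]_\mu^2\,[n\theta]_\mu}
 {h_\lambda h'_\lambda\,h_\mu h'_\mu\,H_{\lambda\mu}(-1-(2n+3)\theta)\,H_{\mu\lambda}(1+(2n+3)\theta)}
\end{equation}
when $\mu$ has at most $n$ rows.
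\end{proposition}
Proof - Consider the circular $\beta$-ensemble of $N+2$ eigenvalues with one of them at angle $0$. The others have the p.d.f.\ (\ref{pdf}) with $a=\theta$ and $N+1$ in place of $N$. The $(k+1)$-th of them therefore has density
\[
 \frac{(2\sin\frac x2)^\beta}{2\pi}\,\frac{M_N(2\theta)}{M_{N+1}(\theta)}\,\cE_N(k;x)\Big|_{u=v=\beta}.
\]
By (\ref{ratio}) with $n=1$, the ratio of Morris integrals is asymptotic to
\[
 \frac{\Gamma(\theta)\Gamma(1+\theta)^2}{\Gamma(1+2\theta)\Gamma(1+3\theta)}\,(N\theta)^{1+\beta}.
\]
Put $x=2\pi s/N$ and apply Proposition \ref{limit}. Since $u+v=4\theta$, the stated condition on $\theta$ implies (\ref{dioph}).
$\square$

\medskip
Our estimates are uniform in $k$, so they may be summed over $k$. The bulk two-point correlation function $\sum_kp_\beta(k;s)$ is thus given, for every $\beta>0$, by the same formulae with $T_{k,n}$ replaced by $\sum_{k\le n}T_{k,n}$.

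\subsection{Special Cases}

For even $\beta$, $v=0$ and generic $a$, only $l=0$ contributes to (\ref{T}), and $T_{k,n}=(-1)^{n-k}\binom nk$. Then (\ref{E}) is the inclusion--exclusion series in the integrated correlation functions. For $\beta=2$ and $k=0$ it is the Fredholm expansion of the Painlev\'e-V tau function of \cite{WF}, in the combinatorial form of \cite{GIL}. The term $n=1$ gives
\[
 1-\cE(0;s)\sim\frac{(\pi s/2)^{2a+1}}{2\,\Gamma(a+\frac32)^2},
\]
which agrees with the boundary condition in \cite[Prop.~7]{WF}.

For general $\beta$ the binomial coefficients are deformed. Writing $y=\pi\beta s$, the first terms of (\ref{main}) are
\begin{multline}
 p_\beta(0;s)=\frac{\Gamma(1+\theta)^3\,y^\beta}{\Gamma(1+2\theta)\Gamma(1+3\theta)}
 \bigg\{\Big(1-\frac{y^2}{10(2\beta-1)}+\cdots\Big)\\
 -\frac{C_1\,y^{2\beta+1}}{\cos\pi\beta}\Big(1-\frac{(3\beta+5)\,y^2}{14(3\beta-1)(2\beta+3)}+\cdots\Big)+\cdots\bigg\},
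\label{first}
\end{multline}
where
\[
 C_1=\frac{\Gamma(1+\beta)^4\,\Gamma(\theta)}{2\pi\,\Gamma(1+2\beta)\,\Gamma(2+2\beta)\,\Gamma(1+5\theta)} .
\]
For $\beta=1$ and $\beta=2$ the four terms displayed become, respectively,
\[
 \frac{\pi^2s}6-\frac{\pi^4s^3}{60}+\frac{\pi^4s^4}{270}-\frac{\pi^6s^6}{4725},\qquad
 \frac{\pi^2s^2}3-\frac{2\pi^4s^4}{45}-\frac{\pi^6s^7}{4050}+\frac{11\pi^8s^9}{496125}.
\]
These are the corresponding terms of the classical expansions \cite[Ch.~8]{F10}. At $\beta=\frac12$ we have $C_1=\pi/20$, which is just the value needed for the two poles in (\ref{first}) to cancel. They leave a term in $s^2\log s$ inside the braces. This is consistent with the logarithmic correction found at the same $\beta$ for the two-point function in \cite{Fang}.

\section{Absence of an Equation of Painlev\'e Type}

A function or formal series $f(s)$ is \emph{differentially algebraic} if $Q(s,f,f',\dots,f^{(m)})=0$ for some non-zero polynomial $Q$ with complex coefficients. The class of such functions contains the Painlev\'e transcendents. It is closed under algebraic operations, differentiation, integration and composition.

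\begin{proposition}\label{noade}
Let $\beta>0$ be irrational. Then none of $p_\beta(0;s)$, $E_\beta(0;s)$ and the bulk two-point correlation function is differentially algebraic on any interval.
\end{proposition}

We shall reduce this to a statement about the term $n=0$ of (\ref{main}), and then show that the coefficients of that term have too many different denominators. By (\ref{special}) and (\ref{Zn}), when $u=v=\beta$ we have $Z_0(X)=\sum_Lf_LX^L$ with
\begin{equation}
 f_L=\sum_{|\lambda|=L}\frac1{h_\lambda h'_\lambda}\prod_{(i,j)\in\lambda}\frac{(j-1-(i+1)\theta)^2}{j-1-(i+3)\theta}\ \in\ \Q(\theta).
\label{f}
\end{equation}

\subsection{Reduction to the Leading Term}

\begin{lemma}\label{reduce}
If $\beta$ is irrational and one of the functions in Proposition \ref{noade} is differentially algebraic, then so is the formal series $\sum f_LX^L$.
\end{lemma}
Proof - Take $u=v=\beta$, and let $\cE(s)$ be $\cE(0;s)$ or $\sum_k\cE(k;s)$ as appropriate. By (\ref{pE}) and (\ref{p}) it is differentially algebraic, and by analyticity its equation holds for all $s>0$. Write the equation in terms of $\delta=s\,d/ds$.

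We claim that the series (\ref{E}), summed over $k$ in the second case, is an asymptotic expansion of $\cE(s)$ as $s\to0$, even if $\theta$ is a Liouville number. Fix $M$. The finitely many terms with $n+L\le M$ are holomorphic near $v=\beta$, since $(4+j)\theta\notin\Z$ for $j\ge-1$. Choose $\rho<\beta$ in Proposition \ref{limit}(b) so small that these terms equal their means. On the circle $\re\sigma_n\ge n$, so the remaining terms sum to $O(|s|^{M+1})$ in the sector $|\arg s|<1$. This proves the claim, and shows that the expansion may be differentiated.

Here $\sigma_n=n+\theta n(n+3)$, so the expansion lies in $\C[[s,s^\theta]]$. It satisfies the differential equation formally. As $\theta$ is irrational, the map $s^\theta\mapsto0$ is a well defined ring homomorphism onto $\C[[s]]$, and it commutes with $\delta$. It kills all the terms with $n\ge1$. Hence $e^{-i\pi\beta s}Z_0(-i\pi\beta s)$ satisfies the same equation, and $Z_0$ is differentially algebraic.
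$\square$

\medskip
The next lemma is the criterion of Hurwitz \cite{H}.

\begin{lemma}\label{hurwitz}
Let $f=\sum f_LX^L$ be differentially algebraic, with coefficients in a field $K\subset\C$. Then there are a finitely generated subring $R\subset K$, a polynomial $\chi$ over $R$ and an integer $L_0$ such that, for all $L\ge L_0$,
\[
 \chi(L)\ne0\qquad\text{and}\qquad f_0,\dots,f_L\in R\big[\chi(L_0)^{-1},\dots,\chi(L)^{-1}\big].
\]
\end{lemma}
Proof - With $\delta=X\,d/dX$, write the equation as $Q[f]=Q(X,f,\delta f,\dots,\delta^mf)=0$. This is a linear system over $K$ for the coefficients of $Q$, so they may be taken in $K$. Choose $Q$ of least total degree in the $\delta^jf$. Then the series $\partial Q/\partial(\delta^jf)$, evaluated at $f$, are not all zero. Let $X^e$ be the lowest power occurring in them, let $\chi_j$ be its coefficient in the $j$-th, and put $\chi(L)=\sum_j\chi_jL^j$. For $L>e$ Taylor's formula gives
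\[
 Q\Big[\sum_{l<L}f_lX^l\Big]=-\chi(L)f_LX^{L+e}+O(X^{L+e+1}).
\]
So $\chi(L)f_L$ lies in the ring generated by $f_0,\dots,f_{L-1}$ and the coefficients of $Q$. The statement follows by induction.
$\square$

\subsection{Denominators of the Coefficients}

\begin{lemma}\label{poles}
Regard $f_L$ as a rational function of an indeterminate $\theta$.

(a) It has no pole at a negative value of $\theta$.

(b) If $q\ge5$ is prime, $r\ge1$ and $q\nmid r$, then $f_{(q-3)(r+1)}$ has a pole at $\theta=r/q$.
\end{lemma}
Proof - (a) The Sekiguchi--Debiard operators act on the homogeneous symmetric polynomials of degree $L$ in $L$ variables. Their matrices in the monomial basis have entries in $\Q[\theta]$, and their eigenvalues on $P_\lambda$ are the elementary symmetric functions of the numbers $\lambda_i-\theta(i-1)$, $1\le i\le L$ \cite[Ch.~VI]{Mac}. In terms of Bernoulli polynomials,
\[
 \sum_{(i,j)\in\lambda}(j-1-\theta(i-1))^k=\frac1{k+1}\sum_{i=1}^L\Big(B_{k+1}(\lambda_i-\theta(i-1))-B_{k+1}(-\theta(i-1))\Big).
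\]
Hence $[y]_\lambda$ is a polynomial over $\Q[y,\theta]$ in those eigenvalues, and the operator $\nabla_y:P_\lambda\mapsto[y]_\lambda P_\lambda$ has entries in $\Q[y,\theta]$.

By (\ref{special}), $f_L$ is obtained by applying $\nabla_{-2\theta}\nabla_{-4\theta}^{-1}$ to $\xi_1^L/L!$ and setting every power sum equal to $-2$. Its poles are therefore zeros of $\det\nabla_{-4\theta}=\prod_{|\lambda|=L}[-4\theta]_\lambda$, and none of these is negative.

(b) A denominator in (\ref{f}) vanishes at $r/q$ only if $(j-1,i+3)$ is a multiple of $(r,q)$. The only partition of $(q-3)(r+1)$ with such a box is the rectangle with $q-3$ rows and $r+1$ columns. In its numerator $2\le i+1<q$, so no factor there vanishes.
$\square$

\medskip
For algebraic $\theta$ the role of the poles is played by prime ideals.

\begin{lemma}\label{primes}
Let $\theta>0$ be an irrational algebraic number, fix $q_0\ge5$, and let $L$ be large. Let $q$ be a prime with $5\le q\le q_0$, and let $1\le r\le L/q-1$ with $q\nmid r$. Suppose that a prime ideal $\fp$ of $\Q(\theta)$, lying above a prime $p>10q_0L$, divides $r-q\theta$. Then some $f_l$ with $l\le L$ is not integral at $\fp$.
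\end{lemma}
Proof - For large $L$ the number $\theta$ is integral at $\fp$, and $\theta\equiv r/q \pmod\fp$. Let
\[
 \Lambda=\{(x,y)\in\Z^2:\ x-y\theta\equiv0\pmod\fp\}.
\]
This lattice has index $p$. So two of its vectors whose determinant is less than $p$ in modulus are parallel.

Call a box $(i,j)$ \emph{singular} if $(j-1,i+3)\in\Lambda$. The box $(q-3,r+1)$ is singular and has $ij\le L$. Let $l$ be the least value of $ij$ over singular boxes. Among those attaining it, let $(I,J)$ have the least first coordinate. We claim that
\begin{equation}
 \Lambda\cap\big([0,J]\times[-I-3,I+3]\big)=\{(0,0),\ (J-1,I+3)\}.
\label{claim}
\end{equation}
Any vector in this set is parallel to $(J-1,I+3)$, since the determinant is at most $2J(I+3)\le8L$. Let $(x_0,y_0)$ be the primitive integer vector in that direction. It lies in $\Lambda$ because $I+3<p$. If $y_0\le3$, its determinant with $(r,q)$ would be non-zero and at most $q_0L$ in modulus, which is impossible. So $y_0\ge4$ and the box $(y_0-3,x_0+1)$ is singular. Minimality now gives $(x_0,y_0)=(J-1,I+3)$. In particular $J\ge2$, and (\ref{claim}) follows.

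Next, no other singular box $(I',J')$ has $I'J'=l$. For such a box $I'>I$ and $J'<J$, and
\[
 I\big(J-1-(I+3)\theta\big)-I'\big(J'-1-(I'+3)\theta\big)=(I'-I)\big(1+(I+I'+3)\theta\big).
\]
This would put $(-1,I+I'+3)$ in $\Lambda$. Subtracting it from $(J'-1,I'+3)$ gives $(J',-I)\in\Lambda$, contrary to (\ref{claim}).

Now write $f_l=g_0+g$, where $g_0$ is the term of (\ref{f}) belonging to the rectangle with $I$ rows and $J$ columns. By (\ref{claim}) every linear factor in $g_0$ is a unit at $\fp$, except for the denominator $J-1-(I+3)\theta$. So $g_0$ is not integral at $\fp$.

It remains to show that $g$ is integral at $\fp$. Regard it as a rational function of $\theta$. Its positive poles are zeros of forms $j-1-(i+3)\theta$ with $ij\le l$ and $(i,j)\ne(I,J)$, and these boxes are not singular. By Lemma \ref{poles}(a) its negative poles are poles of $g_0$, so they are zeros of hook factors of the rectangle. There may also be a pole at $\theta=0$. Thus $g=U/V$, where $U\in\Q[\theta]$ and $V$ is a product of integer linear forms whose values are units at $\fp$.

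Every linear factor in (\ref{f}) is non-zero modulo $p$ as a polynomial. Hence $g$ has $p$-adic Gauss norm at most one, and so has $U=gV$. The coefficients of $U$ are therefore $p$-integral, and the value of $g$ is integral at $\fp$.
$\square$

\medskip
Large prime factors are supplied by the argument of Chebyshev and Nagell \cite{Na}.

\begin{lemma}\label{cheb}
Let $G\in\Z[r]$ be irreducible over $\Q$ of degree at least two, and fix $A>0$. The number of integers $1\le r\le y$ for which $G(r)$ has no prime factor exceeding $Ay$ is at most $(\frac12+o(1))y$.
\end{lemma}
Proof - Let $\nu(m)$ be the number of roots of $G$ modulo $m$. It is bounded on prime powers, and $\sum_{p\le z}\nu(p)p^{-1}\log p=\log z+O(1)$ \cite{Na}. The part of $\prod_{r\le y}|G(r)|$ composed of primes $p\le Ay$ therefore has logarithm
\[
 \sum_{p\le Ay}\ \sum_{e\ge1,\ p^e\le Cy^{\deg G}}\Big(\frac{y\,\nu(p^e)}{p^e}+O(1)\Big)\log p=y\log y+O(y).
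\]
Any $m$ values of the kind being counted contribute at least $2\log m!-O(y)$ to this.
$\square$

\medskip\noindent
Proof of Proposition \ref{noade} - Suppose the contrary. By Lemma \ref{reduce}, Lemma \ref{hurwitz} applies to (\ref{f}) with $K=\Q(\theta)$. Fix $q_0$ and put $\Sigma=\sum1/q$, the sum being over the primes $5\le q\le q_0$. Let $L$ be large. In what follows $C$ does not depend on $q_0$ or $L$.

Let $\theta$ be transcendental, so that $K$ is a field of rational functions. The elements of $R$ have their poles in a fixed finite set, and each $\chi(l)$ has a bounded number of zeros. So $f_0,\dots,f_L$ have at most $CL$ distinct poles between them. By Lemma \ref{poles}(b) they have at least $L\Sigma/2$.

Let $\theta$ be algebraic. Clearing denominators, we may suppose that the coefficients of $\chi$ are algebraic integers. For $L_0\le l\le L$ the norm of $\chi(l)$ is at most $L^C$ in modulus, so $\chi(l)$ is divisible by at most $C$ prime ideals lying above primes $p>L$. The ring $R$ is integral at all such ideals. Hence at most $CL$ of them occur in the denominators of $f_0,\dots,f_L$.

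On the other hand, for each prime $5\le q\le q_0$ a fixed integer multiple of the norm of $r-q\theta$ is an irreducible polynomial in $\Z[r]$ of degree at least two. We apply Lemma \ref{cheb} to it and discard the multiples of $q$. Since $1-\frac12-\frac15>\frac14$, there remain at least $L/4q$ values of $r$ for which an ideal $\fp$ as in Lemma \ref{primes} exists. Different pairs $(r,q)$ give different ideals, because their determinant is non-zero and less than $p$ in modulus. By Lemma \ref{primes}, at least $L\Sigma/4$ such ideals occur in the denominators.

In both cases $\Sigma\le4C$ for every $q_0$. This contradicts the divergence of the sum of the reciprocals of the primes.
$\square$

\section{Conclusions}

The probabilities for an arc adjoining the singularity of the circular Jacobi ensemble have been evaluated for every $\beta>0$, by (\ref{EN}) for finite $N$ and by (\ref{E}) in the thermodynamic limit. The bulk spacing p.d.f.s and the two-point function are special cases. The feature of the $\beta=2$ theory which survives for all $\beta$ is the expansion of the tau function in conformal blocks. The central charge $1$ becomes $1-6(1-\theta)^2/\theta$, and the signed binomial coefficients of the Fredholm series become the trigonometric sums $T_{k,n}$.

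The nonlinear differential equation does not survive. For irrational $\beta$ the bulk spacing p.d.f.\ cannot be built in finitely many steps from Painlev\'e transcendents, or from solutions of any other algebraic differential equations. A programme of Painlev\'e evaluations in the bulk is thus confined to rational $\beta$, about which Proposition \ref{noade} makes no assertion.

We have not treated the second interval studied in \cite{WF}, namely $(-x,x)$ with $a\ne0$. For general $\beta$ the corresponding integral has five singular points, and Proposition \ref{ode} does not apply to it.

\end{document}
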